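\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\mcF}{\mathcal F}
\newcommand{\mcJ}{\mathcal J}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks[1]

\title{Soft blocking sets in families with no perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study families of $k$-subsets of $\{1,\dots,n\}$ with no $s$ pairwise disjoint members, where $s$ is fixed, $k$ is large, and $n$ is equal or close to $ks$. We show that every such family, after the deletion of an arbitrarily small fraction of all $k$-sets, has a \textit{soft blocking set} of bounded size. This is a set of vertices such that, however it is shared among $s$ sets, the densities $\alpha_1,\dots,\alpha_s$ of the corresponding links satisfy $\sum_i\Phi^{-1}(\alpha_i)\le 0$, where $\Phi$ is the normal distribution function. Conversely, every system of densities obeying these inequalities can be approximated by such a family. It follows that $1/2$ is the threshold density for a perfect matching in the absence of local obstructions, and that the limiting extremal density in the Erd\H{o}s matching problem is, for each $s$, determined to any precision by families on boundedly many vertices.
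\end{abstract}

\section{Introduction}
Let $s\ge 2$ and $k\ge1$ be integers, and let $n=ks+r$ with $r\ge 0$. The \textit{density} of a family $\mcF$ of $k$-subsets of $[n]=\{1,\dots,n\}$ is $\mu(\mcF)=|\mcF|/\binom nk$. A \textit{matching} is a collection of pairwise disjoint sets, and when $r=0$ a matching of size $s$ is called \textit{perfect}. This paper is about the reasons for which a dense family can fail to have a matching of size $s$.

Two reasons are classical: the family may use only $ks-1$ vertices, or all of its members may meet a fixed set of $s-1$ vertices. Erd\H{o}s conjectured that one of the two always gives the largest example.

\begin{conj}[\cite{erdos}]\label{conj:emc}
If $\mcF$ has no matching of size $s$, then
\[|\mcF|\le\max\left\{\binom{ks-1}{k},\ \binom nk-\binom{n-s+1}{k}\right\}.\]
\end{conj}

The case $r=0$ is due to Kleitman \cite{kleitman}. Frankl \cite{frankl-pm} and Singhal \cite{singhal} refined it using \textit{blocking sets}, which are small sets of vertices that the family cannot cover disjointly. For $k\ge100$ and large $s$, Singhal found the maximum size of a family with no perfect matching and no blocking set below a given size. He also asked whether there is a more general notion of blocking set that applies when $r>0$, and whether its form can be determined.

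Conjecture \ref{conj:emc} is known for $n\ge(2s-1)k-s+1$ \cite{frankl-2013}, and for $n\ge\frac53ks$ when $s$ is large \cite{fk}. Following work of Cao, Liu, and Zhang \cite{clz}, it was recently proved for all $n$ by Chi, Sun, and Wang \cite{csw}, provided that $s$ is large in terms of $k$. We work at the opposite end, with $s$ fixed and $k$ large. Here the two constructions trade places at some $r<s$, a range which these results do not reach.

For fixed $s$ there is also a structure theory, the junta method of Dinur and Friedgut \cite{df}, Keller and Lifshitz \cite{kl}, and Lifshitz \cite{lifshitz}. As long as $k/n$ stays bounded away from $1/s$, it shows that a dense family with no matching of size $s$ is essentially contained in another such family which depends on boundedly many vertices. For perfect matchings this is false.

\begin{example}\label{ex:half}
Let $n=ks$, and let $U$ consist of $\lfloor n/2\rfloor$ vertices. The family of sets $F$ with $|F\cap U|>|U|/s$ has no perfect matching. If $s$ is odd, neither does the family of sets $F$ with $|F\cap U|\not\equiv|U|\pmod 2$. Both families have density $1/2+o(1)$, and both keep this density when we prescribe $F$ on any bounded set of vertices.
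\end{example}

These are the space and divisibility barriers familiar from the case of fixed $k$ \cite{km}. They can be varied and combined with local obstructions in many ways. To describe what is possible, for $P\subseteq B\subseteq[n]$ define the \textit{link}
\[\mcF(B,P)=\{F\setminus B: F\in\mcF,\ F\cap B=P\},\]
whose density is measured among the $(k-|P|)$-subsets of $[n]\setminus B$.

\begin{question}\label{q:profile}
Suppose that $\mcF$ has no matching of size $s$. What can the densities of its links be?
\end{question}

An \textit{$r$-partition} of $B$ is a sequence $P_1,\dots,P_s$ of pairwise disjoint, possibly empty subsets of $B$ which leave at most $r$ vertices of $B$ uncovered. Every matching of size $s$ induces one. Let $\Phi$ be the standard normal distribution function, with $\Phi^{-1}(0)=-\infty$ and $\Phi^{-1}(1)=+\infty$.

\begin{defn}
A function $\alpha\colon 2^B\to[0,1]$ is \textit{blocking} if every $r$-partition of $B$ either has a part with $\alpha(P_i)=0$ or satisfies
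\begin{equation}\label{eq:block}
\Phi^{-1}(\alpha(P_1))+\dots+\Phi^{-1}(\alpha(P_s))\le0.
\end{equation}
We call $B$ a \textit{soft blocking set} of $\mcF$ if the function $P\mapsto\mu(\mcF(B,P))$ is blocking.
\end{defn}

Our main theorem says that a small soft blocking set is essentially always present.

\begin{thm}\label{thm:main}
For every $s\ge2$ and $\eps>0$ there is a constant $C$ with the following property. Let $k\ge C$ and $n=ks+r$, where $0\le r\le k/C$. If a family $\mcF$ of $k$-subsets of $[n]$ has no matching of size $s$, then some subfamily $\mcF'\subseteq\mcF$ with $\mu(\mcF\setminus\mcF')\le\eps$ has a soft blocking set of size at most $C$.
\end{thm}

The next construction shows that no stronger restriction on the densities holds. Together with Theorem \ref{thm:main}, it answers Question \ref{q:profile} up to an arbitrarily small error.

\begin{example}\label{ex:converse}
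Let $\alpha\colon2^B\to[0,1]$ be blocking, and let $U$ be a set of $u$ further vertices. Put $\sigma=\sqrt{u(s-1)}/s$ and
\[\mcJ=\big\{P\cup Q:\ P\subseteq B,\ Q\subseteq U,\ |Q|>u/s-\sigma\Phi^{-1}(\alpha(P))\big\}.\]
If sets $P_i\cup Q_i\in\mcJ$ formed an $r$-partition of $B\cup U$, then every $\alpha(P_i)$ would be positive, and \eqref{eq:block} would give $\sum_i|Q_i|>u$. This is impossible, so the family of $k$-sets $F$ with $F\cap(B\cup U)\in\mcJ$ has no matching of size $s$. Now let $Q$ contain each vertex of $U$ independently with probability $1/s$. By the Berry--Esseen theorem, $\Pp(P\cup Q\in\mcJ)$ is within $\eps$ of $\alpha(P)$ for all $P$ once $u\ge u_0(s,\eps)$. These probabilities are the limits of the link densities on $B$ as $k\to\infty$ with $r=o(k)$.
\end{example}

Call a family \textit{$m$-regular} if $|\mu(\mcF(B,P))-\mu(\mcF)|\le1/m$ whenever $P\subseteq B$ and $|B|\le m$. Most of our work goes into the following theorem about regular families.

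\begin{thm}\label{thm:regular}
For every $s\ge2$ and $0<\eps<1/2$ there is an integer $m$ with the following property. Let $n\ge m^2$, and let $k_1,\dots,k_s$ satisfy $\sum_ik_i\le n$ and $|k_i-n/s|\le n/m$. Let $\mcF_i$ be an $m$-regular family of $k_i$-subsets of $[n]$ with $\mu(\mcF_i)\ge\alpha_i$, where $\alpha_i\in[\eps,1-\eps]$ and
\[\Phi^{-1}(\alpha_1)+\dots+\Phi^{-1}(\alpha_s)\ge\eps.\]
Then uniformly random disjoint sets $A_1,\dots,A_s$ of sizes $k_1,\dots,k_s$ satisfy $A_i\in\mcF_i$ for all $i$ with probability at least $1/m$.
\end{thm}

This is sharp for every vector of densities. Indeed, if $\sum_i\Phi^{-1}(\alpha_i)\le0$, then the families $\{F:|F\cap U|>u/s-\sigma\Phi^{-1}(\alpha_i)\}$ contain no such disjoint sets. For large $u$ and $n$, with $k_i\sim n/s$, they are $m$-regular and their densities are close to the $\alpha_i$. The theorem is a discrete form of the inequality of Ehrhard \cite{ehrhard} and Borell \cite{borell}, which implies that sets of Gaussian measures $\alpha_i$ with $\sum_i\Phi^{-1}(\alpha_i)>0$ contain points summing to zero. Divisibility barriers have no Gaussian counterpart, and part of the content of Theorem \ref{thm:regular} is that they never give better densities than space barriers do.

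We record two consequences. The first identifies $1/2$ as the threshold once local obstructions are set aside.

\begin{cor}\label{cor:half}
For every $s\ge2$ and $\eps>0$ there is a constant $C$ such that the following hold whenever $k\ge C$ and $\mcF$ is a family of $k$-subsets of $[ks]$.
\begin{enumerate}
\item[(a)] If every link $\mcF(B,P)$ with $|B|\le C$ has density at least $1/2+\eps$, then $\mcF$ has a perfect matching.
\item[(b)] If $\mu(\mcF)\ge1/2+\eps$ and $\mcF$ is invariant under a transitive group of permutations, then $\mcF$ has a perfect matching.
\item[(c)] If $\mu(\mcF)\ge1/2+\eps$, then $\mcF$ has $s$ members whose pairwise intersections all equal one set of size at most $C$.
\end{enumerate}
\end{cor}

The first family in Example \ref{ex:half} shows that $1/2$ is best possible in (a), and also in (c) if its threshold is raised by $C$. The second family is transitive when $k$ is even, so $1/2$ is best possible in (b) for odd $s$. Part (c) should be compared with Kleitman's theorem, by which an empty intersection is only guaranteed above density $1-1/s$.

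For $\mcJ\subseteq2^B$, let $\mu_{1/s}(\mcJ)$ be the probability that $\mcJ$ contains a random set which includes each vertex independently with probability $1/s$. Let $\lambda_b(s,r)$ be the maximum of $\mu_{1/s}(\mcJ)$ over all $|B|\le b$ and all $\mcJ\subseteq 2^B$ which contain no $r$-partition of $B$.

\begin{cor}\label{cor:limit}
Fix $s\ge2$ and $r\ge0$. As $k\to\infty$, the maximum density of a family of $k$-subsets of $[ks+r]$ with no matching of size $s$ converges to $\lambda(s,r)=\sup_b\lambda_b(s,r)$. Moreover, $\lambda(s,r)\le\lambda_b(s,r)+\eps$ for some $b$ which is computable from $s$ and $\eps$ alone.
\end{cor}

We do not prove Conjecture \ref{conj:emc}. Corollary \ref{cor:limit} reduces its asymptotic form in this range to an inequality about families on boundedly many vertices, which remains open; see Section \ref{sec:conclusion}.

Let us outline the proof. Section \ref{sec:block} derives Theorem \ref{thm:main} from Theorem \ref{thm:regular} by a regularity lemma. The natural approach to Theorem \ref{thm:regular} is the invariance principle \cite{moo,mossel}, which replaces each family by a polynomial of low degree. However, in a perfect matching any $s-1$ of the sets determine the last one, and the parity example shows that the replacement is invalid. In Section \ref{sec:poly} we get around this by using the inequality $xy\ge x+y-1$ on two of the indicator functions. No resulting term involves all $s$ families, and the replacement becomes valid. Section \ref{sec:reduce} then reduces the theorem to a statement about random colorings. We prove that statement in Section \ref{sec:coloring}, where a concavity argument shows that the inequality $xy\ge x+y-1$ has cost nothing in the final condition on the densities. The last step of that section follows the interpolation proof of Ehrhard's inequality by Neeman and Paouris \cite{np}, run one coordinate at a time in the manner of De, Mossel, and Neeman \cite{dmn}. The corollaries are proved in Section \ref{sec:cor}.

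\section{Definitions and preliminary observations}
We identify sets with their indicator vectors. We write $y_+=\max\{y,0\}$ and $\varphi=\Phi'$, and $\|Y\|=(\E Y^2)^{1/2}$ for a random variable $Y$.

\subsection{Regular links}
The following is a standard energy increment argument; similar statements appear in \cite{kl,mossel-res}.

\begin{lemma}\label{lem:reg}
For all $s,m$ and $\eta>0$ there is a constant $b$ such that the following holds when $n$ is large enough and $n/2s\le k\le n/2$. For every family $\mcF$ of $k$-subsets of $[n]$ there is a set $B$ of size at most $b$ such that, for a uniformly random $k$-set $A$, the link $\mcF(B,A\cap B)$ is $m$-regular with probability at least $1-\eta$.
\end{lemma}
\begin{proof}
Start with $B=\emptyset$, and consider the energy $\E\,\mu(\mcF(B,A\cap B))^2\in[0,1]$. Suppose that the conclusion fails for $B$. For each $P$ with an irregular link, add to $B$ a set of at most $m$ vertices witnessing this. Given $A\cap B=P$, the witnessing intersection occurs with probability at least $(4s)^{-m}$, and it changes the density by more than $1/m$. The energy therefore grows by at least $\eta(4s)^{-m}m^{-2}$, while $|B|$ grows by at most $m2^{|B|}$. The process stops after a bounded number of steps.
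\end{proof}

\subsection{Harmonic polynomials}
For $j\le n/2$ let
\[\chi_j=(x_1-x_2)(x_3-x_4)\cdots(x_{2j-1}-x_{2j}),\]
and let $H_j$ be the real span of the images of $\chi_j$ under permutations of the variables. The spaces $H_j$ are absolutely irreducible and pairwise non-isomorphic representations of $S_n$. If $k\le n/2$, then every function $f$ on the $k$-subsets of $[n]$ agrees with a unique polynomial $f^0+\dots+f^k$ with $f^j\in H_j$. The components are orthogonal with respect to the uniform measure on $k$-sets. If $f$ depends on at most $D$ coordinates, then $f^j=0$ for $j>D$. We refer to Filmus and Mossel \cite{fm} for these facts and for the method of comparing norms which we use below. Schur's lemma gives the following.

\begin{fact}\label{fact:schur}
Let $A$ be a uniformly random $k$-set, where $k\le n/2$, and let $Q$ be an $S_n$-invariant quadratic form on $H_0\oplus\dots\oplus H_k$. Then
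\[Q(f)=\sum_{j=0}^k\frac{Q(\chi_j)}{\|\chi_j(A)\|^2}\,\|f^j(A)\|^2.\]
\end{fact}

\subsection{Random colorings}\label{sec:colorings}
A \textit{random coloring} of a finite set $V$ is the partition $(X_1,\dots,X_s)$ obtained by giving each vertex an independent uniform color in $[s]$. For a function $g$ on $2^V$ put $\partial_vg(X)=g(X\cup\{v\})-g(X\setminus\{v\})$. The functions
\[\psi_T(X)=\prod_{v\in T}\frac{s\,1_{v\in X}-1}{\sqrt{s-1}},\qquad T\subseteq V,\]
form an orthonormal basis with respect to the law of $X_i$, and we write $\hat g(T)$ for the coefficients of $g$. If $g$ has degree at most $D$, then
\begin{equation}\label{eq:influence}
\sum_v\|\partial_vg(X_i)\|^2=\frac{s^2}{s-1}\sum_T|T|\,\hat g(T)^2\le2sD\,\|g(X_i)\|^2.
\end{equation}
We also need hypercontractivity, in the following form.

\begin{fact}[{\cite[Chapter 10]{odonnell}}]\label{fact:hyper}
There is an explicit constant $H=H(s,D)$ such that $\E|g(X_i)|^3\le H\|g(X_i)\|^3$ for every polynomial $g$ of degree at most $D$.
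\end{fact}

\section{Finding the soft blocking set}\label{sec:block}
We first show that Theorem \ref{thm:regular} implies Theorem \ref{thm:main}. We may assume $\eps<1$. Put $\eta=\eps/4$, let $m$ be given by Theorem \ref{thm:regular} for $s$ and $\eta$, and let $b$ be given by Lemma \ref{lem:reg}. We take $C$ large in terms of $s,\eta,m,b$.

Apply Lemma \ref{lem:reg} to $\mcF$ to obtain $B$, and write $\alpha(P)=\mu(\mcF(B,P))$. Delete all members of $\mcF$ which belong to links that are not $m$-regular. From each remaining link, delete just enough members to bring its density down to at most $(\alpha(P)-2\eta)_+$. The first step removes density at most $\eta$, and for large $k$ the second removes density at most $3\eta$. Call the resulting family $\mcF'$.

Suppose that $B$ is not a soft blocking set of $\mcF'$. Then there is an $r$-partition $P_1,\dots,P_s$ of $B$ such that all links $\mcF'(B,P_i)$ are nonempty and
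\[\sum_i\Phi^{-1}\big(\mu(\mcF'(B,P_i))\big)>0.\]
Each $\mcF(B,P_i)$ is therefore $m$-regular, and $\alpha_i=\alpha(P_i)-\eta$ lies in $[\eta,1-\eta]$. Since $\alpha_i\ge\mu(\mcF'(B,P_i))+\eta$ and the derivative of $\Phi^{-1}$ exceeds $1$, we have $\sum_i\Phi^{-1}(\alpha_i)\ge\eta$.

The links live on $n'=n-|B|$ vertices, and their members have sizes $k_i=k-|P_i|$. The $P_i$ cover at least $|B|-r$ vertices, so $\sum_ik_i\le ks+r-|B|=n'$. Also $|k_i-n'/s|\le r+b\le n'/m$ and $n'\ge m^2$ when $C$ is large. Theorem \ref{thm:regular} now gives disjoint sets $A_i\in\mcF(B,P_i)$. The sets $P_i\cup A_i$ form a matching of size $s$ in $\mcF$, which is a contradiction. This proves Theorem \ref{thm:main}.

\section{Replacing the families with polynomials}\label{sec:poly}
We now begin the proof of Theorem \ref{thm:regular}. If $s=2$, then the hypothesis gives $\alpha_1+\alpha_2\ge1+c$ for some $c=c(\eps)>0$, and the union bound finishes the proof. So let $s\ge3$, and order the families so that $\alpha_1\le\dots\le\alpha_s$. Let $f_i$ be the indicator function of $\mcF_i$.

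Let $\gamma\in(0,1)$ be a constant depending only on $s$ and $\eps$, to be fixed in Section \ref{sec:reduce}. The integer $m$ is chosen last. In this section and the next, $o(1)$ denotes a quantity which tends to $0$ as $m\to\infty$, uniformly in $n$, the $k_i$, and the families. In particular, we may assume $n/2s\le k_i\le n/2$.

\subsection{A gap in the degrees}
Put $D_1=1$. Given $D_a$, let $\delta_a=\gamma^2/(8D_as^{D_a})$, and choose $D_{a+1}>D_a$ so that
\begin{equation}\label{eq:high}
\frac{8s}{j}+e^{-\delta_a^2j/4s}\le\gamma^2\qquad\text{for all }j>D_{a+1}.
\end{equation}
As $\sum_i\|f_i(A_i)\|^2\le s$, there is some $a\le\lceil s/\gamma^2\rceil$ with
\begin{equation}\label{eq:gap}
\sum_{i=1}^s\ \sum_{D_a<j\le D_{a+1}}\|f_i^j(A_i)\|^2\le\gamma^2.
\end{equation}
Write $D=D_a$ and $\delta=\delta_a$. These take finitely many possible values, independent of $m$. Define the polynomial $g_i=f_i^0+\dots+f_i^D$, and let $\bar g_i=\min\{1,(g_i)_+\}$ be its truncation to $[0,1]$. Note that
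\begin{equation}\label{eq:chinorm}
\|\chi_j(A_i)\|^2=\left(\frac{2(s-1)}{s^2}\right)^j+o(1)\ge s^{-D}\qquad\text{for }j\le D.
\end{equation}

\subsection{Exchanging vertices between two sets}
Fix distinct $i,l\in[s]$. Let $R$ contain each vertex of $A_i\cup A_l$ independently with probability $\delta$, and let $\Sigma$ be the $\sigma$-algebra generated by $R$ and the sets $A_1\setminus R,\dots,A_s\setminus R$. Given $\Sigma$, all sets other than $A_i$ and $A_l$ are determined. The division of $R$ between $A_i$ and $A_l$ is uniform among the divisions of the correct sizes. Let $(A_1',\dots,A_s')$ be a conditionally independent copy of $(A_1,\dots,A_s)$ given $\Sigma$.

\begin{lemma}\label{lem:exchange}
The following estimates hold.
\begin{enumerate}
\item[(a)] $\big\|\E[f_i(A_i)-g_i(A_i)\mid\Sigma]\big\|\le2\gamma$.
\item[(b)] $\|g_h(A_h)-g_h(A_h')\|\le\gamma$ for every $h\in[s]$.
\item[(c)] $\|g_i(A_i)-\bar g_i(A_i)\|\le3\gamma$.
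\end{enumerate}
\end{lemma}
\begin{proof}
For (a), consider the invariant form $Q(f)=\|\E[f(A_i)\mid\Sigma]\|^2$, which is at most $\|f(A_i)\|^2$. Let $\mathcal E$ be the event that $R$ contains none of the pairs $\{1,2\},\dots,\{2j-1,2j\}$. If $R$ does contain one, then transposing it preserves the conditional law of $A_i$ and negates $\chi_j$. Thus $\E[\chi_j(A_i)\mid\Sigma]=0$ outside $\mathcal E$, and
\[Q(\chi_j)\le\E\big[\chi_j(A_i)^21_{\mathcal E}\big].\]
Condition on a set $A_i$ with $\chi_j(A_i)\ne0$, so that each pair has exactly one vertex in $A_i$. The number $N$ of pairs whose other vertex is in $A_l$ is hypergeometric. Its mean is at least $j/2s$, and its variance is at most its mean. By Chebyshev's inequality, $N\ge j/4s$ except with probability at most $8s/j$. Given $A_i$ and $A_l$, the event $\mathcal E$ has probability $(1-\delta^2)^N$. Hence \eqref{eq:high} gives $Q(\chi_j)\le\gamma^2\|\chi_j(A_i)\|^2$ for $j>D_{a+1}$. Combining this with \eqref{eq:gap} and Fact \ref{fact:schur}, we get $Q(f_i-g_i)\le2\gamma^2$.

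For (b), the values $\chi_j(A_h)$ and $\chi_j(A_h')$ agree unless $R$ meets $[2j]$, so $\|\chi_j(A_h)-\chi_j(A_h')\|^2\le8j\delta$. By \eqref{eq:chinorm} and Fact \ref{fact:schur},
\[\|g_h(A_h)-g_h(A_h')\|^2\le8Ds^D\delta=\gamma^2.\]

Finally, (b) implies $\|g_i(A_i)-\E[g_i(A_i)\mid\Sigma]\|\le\gamma$. By (a), $g_i(A_i)$ is then within $3\gamma$ of $\E[f_i(A_i)\mid\Sigma]$. The latter takes values in $[0,1]$, which proves (c).
\end{proof}

\subsection{Counting matchings}
For $y\in[0,1]^s$ define
\[\Psi(y)=y_1y_2\cdots y_{s-2}\,\big((y_{s-1}+y_s-1)_+\big)^2.\]

\begin{lemma}\label{lem:count}
We have
\[\Pp(A_i\in\mcF_i\text{ for all }i)\ge\E\,\Psi\big(\bar g_1(A_1),\dots,\bar g_s(A_s)\big)-21s\gamma.\]
\end{lemma}
\begin{proof}
We abbreviate $f_i(A_i)$ to $f_i$, and similarly for $g_i$ and $\bar g_i$. Put $w=(\bar g_{s-1}+\bar g_s-1)_+$, which lies in $[0,1]$. We claim that for every proper subset $I$ of $[s]$,
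\begin{equation}\label{eq:replace}
\Big|\E\Big[w\prod_{i\in I}f_i\Big]-\E\Big[w\prod_{i\in I}\bar g_i\Big]\Big|\le7s\gamma.
\end{equation}
Replace the factors one at a time. It suffices to bound $|\E[(f_i-\bar g_i)Yw]|$ by $7\gamma$, where $i\in I$ and $Y$ is a $[0,1]$-valued function of the sets $A_h$ with $h\in I\setminus\{i\}$.

Choose $l\notin I$, and use Lemma \ref{lem:exchange} for the pair $i,l$. Then $Y$ is $\Sigma$-measurable. Let $w'$ be defined like $w$, with the sets $A_h'$ in place of the $A_h$. By (c), changing $\bar g_i$ to $g_i$ in the first factor costs at most $3\gamma$. By (b) we have $\|w-w'\|\le2\gamma$, and $\|f_i-g_i\|\le1$, so changing $w$ to $w'$ costs at most $2\gamma$. By conditional independence, what remains is
\[\E[(f_i-g_i)Yw']=\E\big[\,\E[f_i-g_i\mid\Sigma]\;Y\;\E[w'\mid\Sigma]\,\big].\]
By (a), this is at most $2\gamma$ in absolute value. This proves \eqref{eq:replace}.

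Since $f_{s-1}f_s\ge(f_{s-1}+f_s-1)_+$, we have pointwise
\[f_1\cdots f_s\ge w\,f_1\cdots f_{s-2}\,(f_{s-1}+f_s-1).\]
The right side is a signed sum of three terms, each of which omits one of the $f_i$. Applying \eqref{eq:replace} to each term turns its expectation into $\E\,\Psi(\bar g_1,\dots,\bar g_s)$, with total error at most $21s\gamma$.
\end{proof}

\section{Reduction to a coloring problem}\label{sec:reduce}
It remains to bound the expectation in Lemma \ref{lem:count} from below. For this we use the following proposition, which no longer involves set sizes or regularity.

\begin{prop}\label{prop:coloring}
For $s\ge3$ and $0<\eps<1/2$ there are constants $\theta,c,K>0$ with the following property. Let $\alpha_1\le\dots\le\alpha_s$ lie in $[\eps,1-\eps]$ and satisfy $\sum_i\Phi^{-1}(\alpha_i)\ge\eps$. Let $(X_1,\dots,X_s)$ be a random coloring of a finite set $V$, and let $q_i\colon2^V\to[0,1]$ satisfy $\E\,q_i(X_i)\ge\alpha_i-\theta$. Then
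\[\E\,\Psi\big(q_1(X_1),\dots,q_s(X_s)\big)\ge c-K\sum_{i=1}^s\sum_{v\in V}\E|\partial_vq_i(X_i)|^3.\]
\end{prop}

We postpone its proof to Section \ref{sec:coloring}, and complete the proof of Theorem \ref{thm:regular} here. Fix
\[\gamma=\min\left\{\frac12,\ \frac c{200s},\ \frac\theta{16s}\right\}.\]

We couple $(A_1,\dots,A_s)$ with a random coloring of $[n]$. Take a uniformly random ordering of $[n]$ and, independently, a vector $(N_1,\dots,N_s)$ distributed as the color class sizes. Let the $A_i$ be the first consecutive blocks of lengths $k_1,\dots,k_s$, and let the $X_i$ be the consecutive blocks of lengths $N_1,\dots,N_s$. The coupling is $S_n$-invariant, and
\[\E|A_i\triangle X_i|\le2\sum_h\E|N_h-k_h|\le2s\left(\sqrt n+\frac nm\right)\le\frac{4sn}m.\]
So each vertex lies in $A_i\triangle X_i$ with probability $o(1)$, and $\|\chi_j(A_i)-\chi_j(X_i)\|=o(1)$ for $j\le D$. By \eqref{eq:chinorm} and Fact \ref{fact:schur},
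\begin{equation}\label{eq:couple}
\|g_i(A_i)-g_i(X_i)\|=o(1).
\end{equation}
In particular, for large $m$ we have $\|g_i(X_i)\|\le2$, and Lemma \ref{lem:exchange}(c) gives
\begin{equation}\label{eq:trunc}
\E|g_i(X_i)-\bar g_i(X_i)|\le4\gamma.
\end{equation}

Next we use regularity. For $|T|\le D$ we have
\begin{align}
\hat g_i(T)&=\E[g_i(A_i)\psi_T(A_i)]+o(1)\nonumber\\
&=\E[f_i(A_i)\psi_T(A_i)]+o(1)\nonumber\\
&=\mu(\mcF_i)\,\E\psi_T(A_i)+o(1)\nonumber\\
&=\mu(\mcF_i)\,1_{T=\emptyset}+o(1).\label{eq:fourier}
\end{align}
The first and last steps use the coupling. The second holds because $\psi_T$ depends on at most $D$ coordinates and is therefore orthogonal to $f_i-g_i$. The third holds because $\mcF_i$ is $m$-regular.

Let $H$ be as in Fact \ref{fact:hyper}, and put $\tau=c/(32KHs^2D)$. Let $B$ be the set of vertices $v$ such that $\|\partial_vg_i(X_i)\|>\tau$ for some $i$. By \eqref{eq:influence} we have $|B|\le8s^2D/\tau^2$, a bound independent of $m$. Truncation does not increase $|\partial_vg_i|$, so Fact \ref{fact:hyper} and \eqref{eq:influence} give
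\begin{equation}\label{eq:cubes}
K\sum_i\sum_{v\notin B}\E|\partial_v\bar g_i(X_i)|^3\le KH\tau\cdot8s^2D=\frac c4.
\end{equation}

Now reveal the colors of the vertices in $B$. The conditional expectation of $g_i(X_i)$ is $\sum_{T\subseteq B}\hat g_i(T)\psi_T(X_i)$. By \eqref{eq:fourier}, for large $m$ this is at least $\alpha_i-\theta/2$, whatever the colors are. Call the coloring of $B$ \textit{good} if the conditional expectation of $\bar g_i(X_i)$ is at least $\alpha_i-\theta$ for every $i$. By \eqref{eq:trunc} and Markov's inequality, it fails to be good with probability at most $8s\gamma/\theta\le1/2$.

For good colorings of $B$ we apply Proposition \ref{prop:coloring} on $V=[n]\setminus B$, and for the others we use $\Psi\ge0$. Averaging and using \eqref{eq:cubes}, we obtain
\[\E\,\Psi\big(\bar g_1(X_1),\dots,\bar g_s(X_s)\big)\ge\frac c2-\frac c4=\frac c4.\]
As $\Psi$ is Lipschitz, \eqref{eq:couple} allows us to replace each $X_i$ with $A_i$ at a cost of $o(1)$. Lemma \ref{lem:count} then yields
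\[\Pp(A_i\in\mcF_i\text{ for all }i)\ge\frac c4-21s\gamma-o(1)\ge\frac c8\ge\frac1m\]
for large $m$. This proves Theorem \ref{thm:regular}.

\section{Solving the coloring problem}\label{sec:coloring}
In this section we prove Proposition \ref{prop:coloring}. Choose $0<\theta<\eps/8$ so that
\[\Phi^{-1}(\alpha-4\theta)\ge\Phi^{-1}(\alpha)-\frac\eps{2s}\qquad\text{for all }\alpha\in[\eps,1-\eps],\]
and put $\beta_i=\alpha_i-4\theta$. Then $\sum_i\Phi^{-1}(\beta_i)\ge\eps/2$. Also put
\[Z=(s-1)\Phi^{-1}(1-\theta),\qquad\kappa=\Phi(-Z).\]
We work on the cube $\Omega=[\kappa,1-\theta]^s$. For $y\in\Omega$ write
\[z_i=\Phi^{-1}(y_i),\qquad S(y)=z_1+\dots+z_s.\]
We have $|z_i|\le Z$, and $S(y)\le0$ whenever some $y_i$ equals $\kappa$.

\subsection{Choosing level sets}
Let $\omega\colon\mathbb R\to[\kappa,1-\theta]$ equal $\kappa$ on $(-\infty,\theta]$, equal $1-\theta$ on $[2\theta,\infty)$, and be linear in between. It is $(1/\theta)$-Lipschitz, and for $y\in[0,1]$ it satisfies
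\begin{equation}\label{eq:omega}
\omega(y)\ge y-3\theta,\qquad\int_0^1\omega(y-t)\,dt\ge(1-\theta)(y-2\theta)_+\ge y-3\theta.
\end{equation}

\begin{lemma}\label{lem:levels}
There is some $t\in[0,1]$ such that the functions
\[h_i=\omega(q_i)\quad(i\le s-2),\qquad h_{s-1}=\omega(q_{s-1}-t),\qquad h_s=\omega(q_s-1+t)\]
satisfy $S\big(\E h_1(X_1),\dots,\E h_s(X_s)\big)\ge\eps/2$.
\end{lemma}
\begin{proof}
By \eqref{eq:omega} we have $\E h_i(X_i)\ge\beta_i$ for $i\le s-2$. Write $a(t)$ and $b(t)$ for the expectations of $h_{s-1}(X_{s-1})$ and $h_s(X_s)$. Again by \eqref{eq:omega}, $\int_0^1a\ge\beta_{s-1}$ and $\int_0^1b\ge\beta_s$.

Let $\ell=\Phi^{-1}(\beta_{s-1})+\Phi^{-1}(\beta_s)$. This is the sum of the two largest terms of a positive sum, so $\ell>0$. It suffices to find $t$ with $\Phi^{-1}(a(t))+\Phi^{-1}(b(t))\ge\ell$. The function $\zeta(x)=\Phi(\ell-\Phi^{-1}(x))$ has derivative
\[\zeta'(x)=-\exp\big(\ell\,\Phi^{-1}(x)-\ell^2/2\big),\]
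so it is decreasing and concave. If there were no suitable $t$, then $b(t)<\zeta(a(t))$ for all $t$, and Jensen's inequality would give
\[\beta_s\le\int_0^1b(t)\,dt<\int_0^1\zeta(a(t))\,dt\le\zeta(\beta_{s-1})=\beta_s,\]
which is absurd.
\end{proof}

Fix these functions, and write $h(X)=(h_1(X_1),\dots,h_s(X_s))\in\Omega$. If $S(h(X))>0$, then no coordinate of $h(X)$ equals $\kappa$. In that case $q_i(X_i)>\theta$ for $i\le s-2$, and $q_{s-1}(X_{s-1})+q_s(X_s)>1+2\theta$. Therefore
\begin{equation}\label{eq:psi}
S(h(X))>0\quad\Longrightarrow\quad\Psi\big(q_1(X_1),\dots,q_s(X_s)\big)\ge\theta^s.
\end{equation}

\subsection{Coloring one vertex at a time}
Choose an integer $N\ge4$ with $N-1\ge sZ(4sZ^2/\eps+Z)$, and define
\[\rho(x)=\big((x-\eps/4)_+\big)^N,\qquad J(y)=\rho(S(y)).\]
The function $J$ has continuous third derivatives on $\Omega$. Write $J_{ij}$ for its second partial derivatives. Let $\nu$ be a uniformly random color, and put $\xi_i=1_{\nu=i}-1/s$.

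\begin{lemma}\label{lem:hessian}
For all $y\in\Omega$ and $d\in\mathbb R^s$,
\[\sum_{i,j}J_{ij}(y)\,d_id_j\,\E[\xi_i\xi_j]\ge0.\]
\end{lemma}
\begin{proof}
Write $S=S(y)$. If $S\le\eps/4$, then all the second derivatives vanish, so assume $S>\eps/4$. We have
\[J_{ij}(y)=\frac{\rho''(S)+1_{i=j}\,z_i\,\rho'(S)}{\varphi(z_i)\varphi(z_j)}.\]
Put $a_i=d_i/\varphi(z_i)$, let $\bar a$ be the average of the $a_i$, and put $e_i=a_i-\bar a$ and $W=\sum_ie_i^2$. Since $\sum_ia_i\xi_i=e_\nu$, the sum in the lemma equals
\begin{equation}\label{eq:form}
\frac Ws\,\rho''(S)+\frac{s-1}{s^2}\,\rho'(S)\sum_iz_ia_i^2.
\end{equation}
By the Cauchy--Schwarz inequality and completing the square,
\begin{align*}
\sum_iz_ia_i^2&=S\bar a^2+2\bar a\sum_iz_ie_i+\sum_iz_ie_i^2\\
&\ge S\bar a^2-2|\bar a|Z\sqrt{sW}-ZW\\
&\ge-\left(\frac{sZ^2}S+Z\right)W\ge-\left(\frac{4sZ^2}\eps+Z\right)W.
\end{align*}
On the other hand, $\rho''(S)/\rho'(S)=(N-1)/(S-\eps/4)\ge(N-1)/(sZ)$. By the choice of $N$, the quantity \eqref{eq:form} is nonnegative.
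\end{proof}

Label the vertices of $V$ as $1,\dots,|V|$. Let $M_v\in\Omega$ be the conditional expectation of $h(X)$ given the colors of the first $v$ vertices. The $i$th coordinate of $M_v-M_{v-1}$ is $d_{v,i}\,\xi_i$. Here $\xi_i$ is defined from the color of $v$, and $d_{v,i}$ is the conditional expectation of $\partial_vh_i(X_i)$ given the earlier colors.

Expand $J(M_v)$ around $M_{v-1}$, and average over the color of $v$. The linear term has mean zero, and the quadratic term has nonnegative mean by Lemma \ref{lem:hessian}. The remainder is at most $K_0\sum_i|d_{v,i}|^3$ in absolute value, where $K_0$ depends only on $s$ and $\eps$. By Jensen's inequality and the Lipschitz bound for $\omega$,
\[\E|d_{v,i}|^3\le\theta^{-3}\,\E|\partial_vq_i(X_i)|^3.\]
Lemma \ref{lem:levels} gives $J(M_0)\ge(\eps/4)^N$. Summing over $v$, we conclude that
\[\E J(h(X))\ge(\eps/4)^N-K_0\theta^{-3}\sum_{i,v}\E|\partial_vq_i(X_i)|^3.\]
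Finally, $J\le(sZ)^N$ on $\Omega$, and $J$ vanishes when $S\le0$. So \eqref{eq:psi} gives the pointwise bound
\[\Psi\big(q_1(X_1),\dots,q_s(X_s)\big)\ge\theta^s(sZ)^{-N}J(h(X)).\]
Taking expectations completes the proof of Proposition \ref{prop:coloring}.

\section{Deducing the corollaries}\label{sec:cor}
Throughout, $A$ denotes a uniformly random $k$-set, and we assume as we may that $\eps<1/4$.

\begin{proof}[Proof of Corollary \ref{cor:half}]
For (a), suppose that there is no perfect matching, and apply Theorem \ref{thm:main} with $\eps/2s$ in place of $\eps$. By Markov's inequality, the link of $A\cap B$ loses density at least $\eps$ with probability at most $1/2s$. Now take a uniformly random partition of $[ks]$ into $s$ sets of size $k$. With probability at least $1/2$, all $s$ corresponding links of $\mcF'$ have density greater than $1/2$. This contradicts \eqref{eq:block}.

For (b), by Theorem \ref{thm:regular} it is enough to show that $\mcF$ is $m$-regular when $k$ is large in terms of $m$. Let $P\subseteq B$ with $|B|\le m$, and fix an integer $L$. The image of $B$ under a random element of the group meets a given set of at most $Lm$ vertices with probability at most $Lm^2/n$. For large $n$ we can therefore find group elements $\pi_1,\dots,\pi_L$ such that the sets $\pi_j(B)$ are pairwise disjoint. Let $Y$ be the average of the indicators of the events $A\cap\pi_j(B)=\pi_j(P)$. As $k\to\infty$, the variance of $Y$ is at most $1/L+o(1)$. By invariance, the covariance of $Y$ with $1_{A\in\mcF}$ equals
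\[\Pp(A\cap B=P)\big(\mu(\mcF(B,P))-\mu(\mcF)\big),\]
and $\Pp(A\cap B=P)\ge(2s)^{-m}$. The Cauchy--Schwarz inequality gives the required bound once $L$ is large.

For (c), let $m$ be given by Theorem \ref{thm:regular} for $\eps/2$, and let $b$ be given by Lemma \ref{lem:reg} for $m$ and $\eta=\eps/2$. By averaging, there is a set $Y$ of $b$ vertices with $\mu(\mcF(Y,Y))\ge1/2+\eps$. Applying Lemma \ref{lem:reg} to $\mcF(Y,Y)$, we find $P\subseteq B$ with $|B|\le b$ such that $\mcF(Y\cup B,Y\cup P)$ is $m$-regular and has density at least $1/2+\eps/2$. Its members have size $k-b-|P|$, and
\[s(k-b-|P|)\le ks-2b\le ks-b-|B|.\]
So Theorem \ref{thm:regular} provides $s$ disjoint members of this link. Adding $Y\cup P$ to each of them gives the desired sets.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limit}]
If $\mcJ\subseteq2^B$ contains no $r$-partition, then $\{F:F\cap B\in\mcJ\}$ has no matching of size $s$, and its density tends to $\mu_{1/s}(\mcJ)$. The lower limit of the maximum density is thus at least $\lambda(s,r)$.

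Conversely, let $\mcF$ have no matching of size $s$, with $k$ large. Apply Theorem \ref{thm:main} with error $\eps/2$. Then apply Example \ref{ex:converse}, also with error $\eps/2$, to the blocking function $\alpha(P)=\mu(\mcF'(B,P))$. This gives a family $\mcJ$ on at most $b=C+u$ vertices which contains no $r$-partition, and
\[\mu(\mcF)\le\E\,\alpha(A\cap B)+\eps/2\le\mu_{1/s}(\mcJ)+\eps+o(1)\]
as $k\to\infty$. The upper limit is therefore at most $\lambda_b(s,r)+\eps$, and both assertions follow. Every constant in the proofs is effective, and $b$ does not depend on $r$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}
By Corollary \ref{cor:limit}, Conjecture \ref{conj:emc} holds up to an error of $o\big(\binom nk\big)$, for fixed $s$ and $r$, exactly when the following is true.

\begin{conj}
If $\mcJ\subseteq2^B$ contains no $r$-partition of $B$, then
\[\mu_{1/s}(\mcJ)\le\max\left\{\left(1-\frac1s\right)^{r+1},\ 1-\left(1-\frac1s\right)^{s-1}\right\}.\]
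\end{conj}

For $s\ge3$ the right side is at least $5/9$, whereas a regular family with no matching of size $s$ has density at most $1/2+o(1)$. Whatever difficulty remains thus comes from a bounded number of influential vertices. Our bound on that number is of tower type, because of Lemma \ref{lem:reg} and the gap \eqref{eq:gap}. It would be valuable to have a bound small enough for computation. In Corollary \ref{cor:half}(c), we do not know whether the size of the common intersection has to depend on $\eps$ at all.

It is also natural to ask which regular families come close to equality in Theorem \ref{thm:regular}. For $s\ge3$ and equal densities, one may hope that they all resemble weighted versions of the first family in Example \ref{ex:half}, or parity constructions like the second.

\end{document}
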